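\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\quest}[1]{{\bf(#1)}}

\begin{document}

\title{Laminar sets and Markov bases of hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the independent set theorem, a hierarchical model has a finite Markov
basis up to symmetry when the numbers of levels grow at pairwise
non-adjacent vertices and are fixed arbitrarily at the others. We
determine all sets of vertices for which this conclusion holds: in each
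irreducible piece of the simplicial complex, the sets of facets through
the growing vertices must be pairwise nested or disjoint. In this case we
bound the degrees explicitly. In every other case the degrees diverge once
the fixed numbers of levels exceed a small explicit threshold, and above a
second threshold the Markov bases are arbitrarily complicated in the sense
of De Loera and Onn. We also determine when Graver bases stabilize.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hierarchical model for contingency tables depends on a simplicial
complex and on a number of levels at each vertex. Let these numbers grow
at some of the vertices. Then either one finite list of moves gives a
Markov basis for all sizes, up to relabelling of levels, or new moves keep
appearing. The first happens for decomposable complexes~\cite{Dob}, for a
single growing vertex~\cite{AT,SS,HoS07}, and for any set of pairwise
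non-adjacent growing vertices. The last statement is the independent set
theorem of Hillar and Sullivant~\cite{HS}. The second happens for the
boundary of a triangle with two growing vertices~\cite{DS}, where De Loera
and Onn showed that the moves become arbitrarily
complicated~\cite{DO06}. As far as we know, no criterion has been found
that separates the two kinds of behaviour. This paper gives one.

Let $\Gamma$ be a simplicial complex with finite vertex set $V$, and let
$r=(r_v)_{v\in V}$ be positive integers. For $A\subseteq V$ let
$[r_A]=\prod_{v\in A}[r_v]$ be the set of \emph{cells}. A \emph{table} on
$A$ is an array $n$ of nonnegative integers indexed by $[r_A]$, and $n_B$
is its marginal on $B\subseteq A$. We write $|\cdot|$ for the
$\ell_1$-norm. Over a field $K$, the model is the monomial map
\[
\pi:K[Y]\to K[X],\qquad
y_i\mapsto\prod_{F\text{ a facet of }\Gamma}x_{F,i_F}\qquad(i\in[r_V]).
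\]
A \emph{fiber} is the set of tables on $V$ with given marginals on all
facets. A \emph{move} is an integer array $u=u_+-u_-$ whose marginals on
all facets vanish, and its \emph{degree} is $|u_+|=|u_-|$. A \emph{Markov
basis} is a set of moves that connects every fiber. Equivalently, the
binomials $y^{u_+}-y^{u_-}$ generate $\ker(\pi)$~\cite{DS}. Let
$\mu(\Gamma,r)$ be the least $D$ such that the moves of degree at most $D$
form a Markov basis.

A sum of integer vectors is \emph{sign-consistent} if each nonzero entry
of each summand has the sign of the corresponding entry of the sum. The
\emph{Graver basis} consists of the nonzero moves that are not
sign-consistent sums of two nonzero moves.

\begin{defn}
Fix $T\subseteq V$, put $W=V\setminus T$, and fix $r_v$ for $v\in W$. The
Markov bases \emph{stabilize} if $\mu(\Gamma,r)$ is bounded as the $r_t$,
$t\in T$, vary. The Graver bases \emph{stabilize} if the degrees of their
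elements are bounded.
\end{defn}

A move of degree $D$ involves at most $D$ levels of each vertex, because
its one-way marginals vanish. Stabilization of Markov bases therefore
means that, with infinitely many levels at each $t\in T$, finitely many
orbits of $\prod_{t\in T}S_\infty$ generate $\ker(\pi)$. We consider three
problems.
\begin{itemize}
\item[\quest{M}] Find all pairs $(\Gamma,T)$ whose Markov bases stabilize
for every choice of levels on $W$.
\item[\quest{BM}] Bound $\mu(\Gamma,r)$ for these pairs.
\item[\quest{G}] Find all pairs whose Graver bases stabilize.
\end{itemize}
The answers are phrased in the following terms.

\begin{defn}
Let $\cF_v$ be the set of facets containing $v$. Two vertices $s,t$
\emph{cross} if $\cF_s$ and $\cF_t$ intersect and neither contains the
other. The set $T$ is \emph{laminar} in $\Gamma$ if no two vertices of
$\Gamma$ that lie in $T$ cross.

The complex $\Gamma$ is \emph{glued} from its induced subcomplexes on
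proper subsets $V_1,V_2\subset V$ if $V_1\cap V_2$ is a face and every
face lies in $V_1$ or in $V_2$. It is \emph{irreducible} if there are no
such subsets, that is, if deleting the vertices of a face (possibly the
empty face) never leaves a disconnected graph.
\end{defn}

\begin{example}
An independent set is laminar, and so is every set of vertices of a
simplex. In the boundary of a triangle any two vertices cross.
\end{example}

Theorem~\ref{thm:main} answers \quest{M} and \quest{BM}: split $\Gamma$
along faces until all pieces are irreducible; then the Markov bases
stabilize for all levels on $W$ if and only if $T$ is laminar in every
piece. If $T$ is not, they diverge whenever the levels on $W$ exceed an
explicit threshold. Below that threshold we make no claim.
Theorem~\ref{thm:graver} answers \quest{G}: the sets $\cF_t$, $t\in T$,
must form a chain.

\begin{remark}
The proofs of the independent set theorem in \cite{HS,DEKL} use
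Noetherianity up to symmetry, which is lost as soon as $T$ contains an
edge $\{s,t\}$. Indeed, taking the $\{s,t\}$-marginal maps the image of
$\pi$ equivariantly onto $K[y_{ij}]$. In that ring the cycles of a
complete bipartite graph generate an ideal that is not finitely generated
up to symmetry.
\end{remark}

Our method comes from the work of Kahle, Krone, and Leykin \cite[\S4]{KKL}
on the map $y_{ij}\mapsto x_i^ax_j^b$. Following \cite{DEKL}, they write
that map as a composition
\begin{equation}\label{eq:factor}
K[Y]\xrightarrow{\ \phi\ }K[Z]\xrightarrow{\ \psi\ }K[X],
\end{equation}
where $\ker(\phi)$ has generators of low degree and the monomials in the
image of $\phi$ are described by linear conditions. They decompose the
remaining relations sign-consistently, observe that the partial sums stay
in the image of $\phi$, and pull the summands back. This argument needs no
Noetherianity. We carry it out with their matching monoid replaced by a
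monoid of flows on a tree.

Some other ingredients have a history as well. The counting argument in
Proposition~\ref{prop:sign} is that of \cite{SS,HoS07}, iterated as in the
theory of tree-fold integer programs~\cite{CM}. Laminarity is the
condition that defines hierarchical queries in database
theory~\cite{DaS}. The constructions in Section~\ref{sec:markov} borrow
from replicated secret sharing~\cite{ISN} and from the transmission of
shares along different paths of a network~\cite{DDWY}.

Section~\ref{sec:laminar} proves stabilization for laminar sets.
Section~\ref{sec:examples} gives examples and a restriction lemma.
Section~\ref{sec:markov} treats irreducible complexes with a crossing pair
and completes the classification. Section~\ref{sec:conclusion} says what
remains open.

\section{Sign-consistent generators}\label{sec:laminar}

We first recall how Markov bases behave under gluing~\cite{HoS02,DoS}. The
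proof is short, so we include it.

\begin{prop}\label{prop:glue}
Let $\Gamma$ be glued from the complexes $\Gamma_1,\Gamma_2$ on $V_1,V_2$,
and put $\sigma=V_1\cap V_2$.
\begin{enumerate}[(i)]
\item Tables on $V_1$ and $V_2$ with the same marginal on $\sigma$ are the
marginals of a table on $V$. All such tables on $V$ are connected by moves
of degree two.
\item $\mu(\Gamma,r)\le\max\{2,\mu(\Gamma_1,r),\mu(\Gamma_2,r)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each cell of $[r_\sigma]$, part (i) is the standard statement about
two-way tables with given row and column sums.

For (ii), regard a table $n$ as a multiset of cells, and let $u$ be a move
for $\Gamma_1$ with $u_-\le n_{V_1}$. Choose cells of $n$ whose
restrictions to $V_1$ form $u_-$. Since $\sigma$ is a face, $u_+$ and
$u_-$ have the same marginal on $\sigma$. We can thus replace these
restrictions by the cells of $u_+$ without changing any coordinate
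in~$V_2$. This is a move for $\Gamma$ of degree at most that of $u$. To
join two tables in a fiber, adjust the $V_1$-marginal in this way, then
the $V_2$-marginal, and finish with~(i).
\end{proof}

For the rest of this section $T$ is laminar in $\Gamma$. Order $T$ so that
the cardinality of $\cF_t$ weakly decreases. Call $s$ an \emph{ancestor}
of $t$ if $s$ comes before $t$ and $\cF_s\cap\cF_t\ne\emptyset$. By
laminarity we then have $\cF_s\supseteq\cF_t$. This relation is
transitive, and the ancestors of $t$ form a chain because any two of them
share a facet. Adding a root $0$ gives a rooted tree. Let $P_t\subseteq T$
consist of $t$ and its ancestors in $T$, and put $P_0=\emptyset$. For
every facet $F$ we have
\begin{equation}\label{eq:path}
F\cap T=P_t,
\end{equation}
where $t$ is the last element of $F\cap T$, or $t=0$ if there is none. The
height of the tree is $h=\max_F\#(F\cap T)$.

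A \emph{site} is a pair $\alpha=(t,i)$ with $t\in T\cup\{0\}$ and
$i\in[r_{P_t}]$. If $c$ is a child of $t$, then the \emph{$c$-children} of
$\alpha$ are the sites $(c,(i,j))$ with $j\in[r_c]$. The site $\alpha$ is
\emph{terminal} if $t$ is a leaf.

\begin{defn}
A \emph{flow} assigns a vector $u(\alpha)\in\ZZ^{[r_W]}$ to each site
$\alpha=(t,i)$ in such a way that, for each child $c$ of $t$ separately,
\[
u(\alpha)=\sum_{\beta\text{ a $c$-child of }\alpha}u(\beta).
\]
Its \emph{norm} is $\|u\|=\sum_{\alpha\text{ terminal}}|u(\alpha)|$.
\end{defn}

A flow is determined by its terminal values, it is nonnegative if they
are, and $|u(\alpha)|\le\|u\|$ for all $\alpha$. Sign-consistency of flows
always refers to the terminal values.

We describe the factorization~\eqref{eq:factor} on exponents. The map
$\phi$ sends a table $n$ to the flow
\[
\phi(n)(t,i)=\bigl(n_{P_t\cup W}(i,w)\bigr)_{w\in[r_W]}.
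\]
Let $A_t$ be the $0/1$ matrix that computes the marginals of a table on
$W$ on the sets $F\cap W$, for all facets $F$ with $F\cap T=P_t$. It may
have no rows. The map $\psi$ applies $A_t$ at every site $(t,i)$. By
\eqref{eq:path}, $\psi(\phi(n))$ is the list of marginals of $n$ on the
facets. Call a flow \emph{balanced} if $\psi$ sends it to zero. Then $n$
and $n'$ lie in the same fiber if and only if $\phi(n')-\phi(n)$ is
balanced.

\begin{prop}\label{prop:phi}
Every nonnegative flow equals $\phi(n)$ for a table $n$. Tables with the
same image under $\phi$ are connected by moves of degree two.
\end{prop}

\begin{proof}
The fibers of $\phi$ are those of the complex $\Gamma^+\supseteq\Gamma$
generated by the sets $P_t\cup W$. We use induction on $\#T$. If the tree
is a path, then $\Gamma^+$ is a simplex and $\phi$ is a bijection.
Otherwise let $\ell$ be a leaf with parent $p$. Then $\Gamma^+$ is glued
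along $P_p\cup W$ from the simplex on $P_\ell\cup W$ and the analogous
complex for the tree without $\ell$. By induction, a nonnegative flow
yields tables on both vertex sets, and these agree on $P_p\cup W$. Both
claims now follow from Proposition~\ref{prop:glue}.
\end{proof}

We turn to $\psi$, using the following bound \cite[Lemma~2]{EHK}.
\begin{quote}
$(*)$ If an integer matrix has at most $d$ rows and entries of absolute
value at most $\Delta$, then each integer vector in its kernel is a
sign-consistent sum of integer vectors in the kernel of $\ell_1$-norm at
most $(2d\Delta+1)^d$.
\end{quote}
Put $\omega=\prod_{v\in W}r_v$ and $d=\omega\max\{1,\#T\}$. Define $g_0=1$
and $g_{j+1}=(3dg_j)^{d+1}$. Induction gives
$g_j\le(3d)^{(d+2)^j-1}$. None of these numbers depends on the levels
in~$T$.

\begin{prop}\label{prop:sign}
Every balanced flow is a sign-consistent sum of balanced flows of norm at
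most $g_{h+1}$.
\end{prop}

\begin{proof}
Discarding dependent rows, we may assume that each $A_t$ has at most
$\omega$ rows. A flow \emph{below} a site $\alpha=(t,i)$ is defined in the
same way as a flow, but only on $\alpha$ and its descendants. Let $j$ be
the height of the subtree rooted at $t$. We show by induction on $j$ that
every balanced flow $u$ below $\alpha$ is a sign-consistent sum of such
flows of norm at most $g_{j+1}$. For $j=0$ this is $(*)$ applied to~$A_t$.

Let $j>0$, and let $c_1,\dots,c_m$ be the children of $t$. For each $c_l$
and each $c_l$-child $\beta$ of $\alpha$, decompose the part of $u$ below
$\beta$ sign-consistently into balanced flows of norm at most $g_j$. Call
these flows \emph{pieces}. The \emph{type} of such a piece is $(l,z)$,
where $z$ is its value at $\beta$. Note that $|z|\le g_j$.

Take any collection of pieces, with $\lambda_{l,z}$ pieces of type
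$(l,z)$, and put $e_l=\sum_z\lambda_{l,z}z$. The sum of the collection,
extended by the value $e_1$ at $\alpha$, is a balanced flow below $\alpha$
if and only if
\[
e_1=e_2=\dots=e_m\qquad\text{and}\qquad A_te_1=0.
\]
These are at most $m\omega\le d$ homogeneous linear equations in
$\lambda$, with coefficients of absolute value at most $g_j$. The
collection of all pieces gives a nonnegative solution. By $(*)$, this
solution is a sum of nonnegative solutions of $\ell_1$-norm at most
$(2dg_j+1)^d$. Partition the pieces accordingly. Each part gives a
balanced flow below $\alpha$ of norm at most
$g_j(2dg_j+1)^d\le g_{j+1}$. These flows sum to $u$. The sum is
sign-consistent, since pieces below different sites $\beta$ have no
terminal site in common.
\end{proof}

It remains to pull the summands back along $\phi$.

\begin{thm}\label{thm:laminar}
If $T$ is laminar in $\Gamma$, then
$\mu(\Gamma,r)\le(3d)^{(d+2)^{h+1}}$ for all choices of levels in~$T$.
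\end{thm}

\begin{proof}
We first show that if $n$ is a table and $u$ is a balanced flow with
$\phi(n)+u\ge0$, then a move of degree at most $\|u\|$ takes $n$ to a
table with image $\phi(n)+u$.

For a leaf $\ell$, the values of $u$ at the sites $(\ell,i)$ form an array
$u^\ell$ on $P_\ell\cup W$, and $u^\ell_-\le n_{P_\ell\cup W}$. Choose a
table $n^\ell\le n$ whose marginal on $P_\ell\cup W$ is $u^\ell_-$. Let
$m$ be the entrywise maximum of the $n^\ell$. Then $m\le n$ and
$|m|\le\|u\|$. The flow $\phi(m)+u$ is nonnegative, so by
Proposition~\ref{prop:phi} it equals $\phi(m')$ for a table $m'$. Since
$u$ is balanced, $m'-m$ is a move. Its degree is at most $|m|$, and
$n-m+m'$ is the required table.

Now let $n,n'$ lie in one fiber. Write
$\phi(n')-\phi(n)=u_1+\dots+u_N$ as in Proposition~\ref{prop:sign}. Each
terminal entry of $\phi(n)+u_1+\dots+u_k$ lies between the corresponding
entries of $\phi(n)$ and $\phi(n')$, so all these flows are nonnegative.
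Hence $N$ moves of degree at most $g_{h+1}$ lead from $n$ to a table with
the same image as $n'$. Moves of degree two complete the path.
\end{proof}

\section{Examples and tools}\label{sec:examples}

Lower bounds on degrees pass from smaller models to larger ones.

\begin{lemma}\label{lem:restrict}
Let $\Gamma'$ be the induced subcomplex on $V'\subseteq V$, and let
$r'_v\le r_v$ for $v\in V'$. Every fiber of $(\Gamma',r')$ becomes a fiber
of $(\Gamma,r)$ after padding with zeros. In particular,
$\mu(\Gamma',r')\le\mu(\Gamma,r)$.
\end{lemma}

\begin{proof}
Use the first $r'_v$ levels at $v\in V'$ and the first level at all other
vertices. A table on these cells has one-way marginals that vanish at the
unused levels, so its whole fiber lives on these cells. On such tables the
marginals for $\Gamma$ and for $\Gamma'$ determine each other.
\end{proof}

In the examples we list a complex by its facets.

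\begin{example}\label{ex:stable}
Let $\Gamma=[123][124][15][345]$ and $T=\{1,2\}$. The only non-edge is
$25$, and $134$ is not a face, so $\Gamma$ is irreducible. It is not a
cone, and $T$ is not independent. However, $\cF_2\subsetneq\cF_1$, so
Theorem~\ref{thm:laminar} gives stabilization. The tree is the path
$0,1,2$. The matrix $A_0$ is the identity, $A_1$ computes the marginal on
vertex $5$, and $A_2$ computes the marginals on $3$ and on~$4$.
\end{example}

\begin{example}\label{ex:unstable}
Let $\Gamma=[123][124][15][345][26][346]$ and $T=\{1,2\}$. This is the
union of two copies of Example~\ref{ex:stable} along $1234$, which is not
a face. The only sets of at most three vertices whose deletion disconnects
the graph are $134$ and $234$. They are not faces either, so $\Gamma$ is
irreducible. Now $1$ and $2$ cross. Proposition~\ref{prop:diverge} will
show that the Markov bases diverge when the other vertices are ternary.
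\end{example}

\begin{example}
In the path $[13][12][24]$ the vertices $1$ and $2$ cross. The complex is
glued from simplices, so its Markov bases stabilize for every $T$. Thus
laminarity has to be tested in the irreducible pieces.
\end{example}

\begin{example}
Suppose that $\Gamma$ is irreducible and that all of $V$ is laminar. The
tree of Section~\ref{sec:laminar} cannot branch: if $t$ were the branch
point closest to the root, deleting the face $P_t$ would disconnect the
graph. So $\Gamma$ is a simplex. For $T=V$ our criterion therefore says
that $\Gamma$ is decomposable.
\end{example}

\section{Markov bases (irreducible case)}\label{sec:markov}

In the next two propositions $\Gamma$ is irreducible and the vertices
$s,t$ cross. Let $\sigma_1,\dots,\sigma_k$ be the facets containing both,
so that $k\ge1$. Choose a facet $F$ containing $s$ but not $t$, and a
facet $F'$ containing $t$ but not $s$. Put
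\[
U=V\setminus\{s,t\},\qquad C_a=V\setminus\sigma_a\subseteq U,\qquad
S_v=\{a\in[k]\mid v\in C_a\}\quad(v\in U).
\]
Since $\Gamma$ is irreducible and no facet contains another,
\begin{equation}\label{eq:connected}
C_a\text{ is connected and meets $F$, $F'$, and each $\sigma_b$ with
$b\ne a$.}
\end{equation}
Thus $C_a$ can carry a piece of information from $F$ to $F'$ that is
invisible on $\sigma_a$. With one such piece for each $a$, the facets $F$
and $F'$ see something that no facet through both $s$ and $t$ sees.

We write cells as $(i,j,x)$, with $i$ and $j$ the levels of $s$ and $t$
and $x\in[r_U]$. The $(i,j)$-\emph{slice} of a table is the table on $U$
obtained by fixing $i$ and~$j$.

\begin{prop}\label{prop:diverge}
Let $N\ge2$. If $r_s,r_t\ge N$ and $r_v>k$ for all $v\in U$, then
$\mu(\Gamma,r)\ge2N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:restrict} we may assume that $r_s=r_t=N$ and that the
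levels of $v\in U$ are the elements of $S_v\cup\{\infty\}$. Call
$x\in[r_U]$ \emph{admissible} if, for every edge $\{v,w\}\subseteq U$ and
every $a\in S_v\cap S_w$,
\[
x_v=a\quad\Longrightarrow\quad x_w\le a .
\]
Let $f(x)=1$ if all entries of $x$ are $\infty$, and $f(x)=0$ otherwise.
Suppose that $x$ is admissible and that its smallest entry $a$ is finite.
This entry occurs at a vertex of $C_a$. By connectedness and minimality,
$x$ equals $a$ on all of $C_a$. So by \eqref{eq:connected}, for
admissible~$x$,
\begin{equation}\label{eq:read}
f(x)=1\iff x\equiv\infty\text{ on }F\setminus\{s\}
\iff x\equiv\infty\text{ on }F'\setminus\{t\}.
\end{equation}

For $S\subseteq[k]$ define $x^S$ by $x^S_v=\min(S\cap S_v)$, where
$\min\emptyset=\infty$. Each $x^S$ is admissible, and $f(x^S)=1$ only for
$S=\emptyset$. Let $p$ be the table on $U$ formed by the multiset of the
$x^S$ with $\#S$ even, and let $q$ be the one with $\#S$ odd. Adding $a$
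to $S$ does not change $x^S$ on $\sigma_a\cap U$. Hence $p$ and $q$ have
the same marginal on $\sigma_a\cap U$ for every $a$.

Let $n$ be the table with slices $p$ at the positions $(i,i)$, slices $q$
at the positions $(i,i+1)$, and zero slices elsewhere. Indices are taken
modulo $N$. Let $n'$ be obtained by exchanging $p$ and $q$. Then $n$ and
$n'$ have the same marginals on each $\sigma_a$. Every other facet omits
$s$ or $t$, and in both tables the slices in any row or column add up to
$p+q$. So $n$ and $n'$ lie in one fiber.

Let $m$ be any table in this fiber. Its marginal on the edge $\{s,t\}$
confines it to the same $2N$ positions. Its marginals on the edges in $U$
confine it to admissible $x$. Define an $N\times N$ matrix by
\[
E(m)_{ij}=\sum_xf(x)\,m(i,j,x).
\]
By \eqref{eq:read}, the row sums of $E(m)$ are determined by $m_F$ and the
column sums by $m_{F'}$. The $2N$ positions form a single cycle in the
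bipartite graph on rows and columns. Thus, for $m,m'$ in the fiber,
$E(m')-E(m)$ is either zero or nonzero at all $2N$ positions.

Since $E(n)\ne E(n')$, every path from $n$ to $n'$ in the fiber has a step
of the second kind. The move in that step has $2N$ nonzero slices. Each of
them sums to zero and so has a positive entry. The degree of the move is
therefore at least $2N$.
\end{proof}

With more levels the pieces of information can be stored side by side. The
\emph{three-way model} is the model of $M\times N\times3$ tables with all
two-way marginals fixed.

\begin{prop}\label{prop:embed}
Let $r_s=M$, $r_t=N$, and $r_v\ge3\cdot2^{k-1}$ for $v\in U$. There is a
set of cells, identified with $[M]\times[N]\times[3]$, with the following
property. From any prescribed marginals $b$ for the three-way model one
can compute, in polynomial time, marginals $b'$ for $\Gamma$ such that
restriction to these cells is a bijection from the tables with marginals
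$b'$ to the tables with marginals~$b$.
\end{prop}

\begin{proof}
Let $\partial_m$ be the boundary of the simplex on $m$ vertices, with
levels $(M,N,3,2,\dots,2)$. The three-way model is $\partial_3$. A table
for $\partial_{m+1}$ is a pair $(n,n')$ of tables for $\partial_m$, and
its marginals are those of $n$, those of $n'$, and the table $n+n'$. Given
marginals $b$ for $\partial_m$ with largest entry $c$, let $c\one$ be the
constant table. Prescribe $b$ for $n$, the marginals of $c\one$ minus $b$
for $n'$, and $n+n'=c\one$. Then $(n,n')\mapsto n$ is a bijection onto the
tables with marginals $b$. Repeating this step, we may assume that $b$ is
a list of marginals for $\partial_{k+2}$.

Write the cells of $\partial_{k+2}$ as $(i,j,q)$ with
$q\in Q=Q_1\times\dots\times Q_k$, where $Q_1=[3]$ and $Q_a=[2]$ for
$a>1$. Label some levels of $v\in U$ by $\prod_{a\in S_v}Q_a$, and define
$x(q)\in[r_U]$ by $x(q)_v=(q_a)_{a\in S_v}$. Each $C_a$ is nonempty and
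connected. Therefore $q\mapsto x(q)$ is a bijection onto the set of those
$x$ that use only labelled levels and in which, for each edge
$\{v,w\}\subseteq U$, the entries $x_v$ and $x_w$ agree in the coordinates
$S_v\cap S_w$.

Consider the restrictions of the cell $(i,j,x(q))$ to the facets of
$\Gamma$. By \eqref{eq:connected},
\begin{itemize}
\item the restriction to $F$ is equivalent to $(i,q)$;
\item the restriction to $F'$ is equivalent to $(j,q)$;
\item the restriction to $\sigma_a$ is equivalent to
$(i,j,(q_e)_{e\ne a})$.
\end{itemize}
These are exactly the restrictions of $(i,j,q)$ to the facets of
$\partial_{k+2}$. Any other facet of $\Gamma$ omits $t$ or $s$, so the
restriction to it is a function of $(i,q)$ or of $(j,q)$. Push the arrays
in $b$ forward along these maps to obtain $b'$.

Every vertex and every edge lies in a facet, so a table with marginals
$b'$ is supported on the cells $(i,j,x(q))$. By the list above, its
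entries there form a table with marginals $b$. Conversely, each table with
marginals $b$ gives a table with marginals $b'$.
\end{proof}

\begin{example}
In Example~\ref{ex:unstable} we have $\sigma_1=123$ and $\sigma_2=124$.
Vertex $3$ stores $q_2$, vertex $4$ stores $q_1$, and vertices $5$ and $6$
store both. The facets $F=15$ and $F'=26$ then record $(i,q_1,q_2)$ and
$(j,q_1,q_2)$, just as the missing faces $134$ and $234$ would.
\end{example}

We now drop the assumption of irreducibility. Let $\kappa$ be the largest
number of facets of $\Gamma$ through an edge contained in $T$, with
$\kappa=0$ if $T$ is independent. Each facet of an induced subcomplex is
the trace of a facet of $\Gamma$. Hence $\kappa$ does not increase on
passing to an induced subcomplex, and neither do the numbers $d$ and
$h=\max_F\#(F\cap T)$ of Section~\ref{sec:laminar}.

\begin{thm}\label{thm:main}
For a simplicial complex $\Gamma$ on $V$ and a set $T\subseteq V$, the
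following are equivalent.
\begin{enumerate}[(i)]
\item The Markov bases stabilize for every choice of levels on $W$.
\item They stabilize for some choice with $r_v>\kappa$ for all $v\in W$.
\item $T$ is laminar in every irreducible induced subcomplex of $\Gamma$.
\item $\Gamma$ is obtained by repeated gluing from complexes in which $T$
is laminar.
\end{enumerate}
If these conditions hold, then $\mu(\Gamma,r)\le(3d)^{(d+2)^{h+1}}$. If
they fail, then $\mu(\Gamma,r)\ge2\min_{t\in T}r_t$ whenever $r_v>\kappa$
for all $v\in V$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails, then two vertices of $T$ cross
in an irreducible induced subcomplex, where they lie in $k\le\kappa$
common facets. Proposition~\ref{prop:diverge} and
Lemma~\ref{lem:restrict} give the lower bound, so (ii) fails.

Assume (iii). If $\Gamma$ is irreducible, then $T$ is laminar in it.
Otherwise $\Gamma$ is glued from two smaller induced subcomplexes, which
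inherit (iii). So (iv) follows by induction. Finally, (iv) implies (i) and
the upper bound, by Theorem~\ref{thm:laminar} and
Proposition~\ref{prop:glue}.
\end{proof}

\begin{remark}
It suffices to inspect one decomposition into irreducible pieces. If $T$
is laminar in all of them, then (iv) holds. If not, then (iii) fails.
\end{remark}

For graphs we have $\kappa\le1$, so the threshold is no restriction.

\begin{cor}\label{cor:graph}
Let all facets of $\Gamma$ have at most two vertices, and fix any levels
$r_v\ge2$ on $W$. The Markov bases stabilize if and only if no edge
contained in $T$ lies on a cycle.
\end{cor}

\begin{proof}
A shortest cycle through an edge is an irreducible induced subcomplex in
which the ends of the edge cross. If an edge lies on no cycle, then in any
larger connected induced subgraph one of its ends is a cut vertex. So the
only irreducible induced subcomplex containing it is the edge itself.
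\end{proof}

The same criterion governs the \emph{consistency problem} for fixed
$\Gamma$, $T$, and levels on $W$: given the levels on $T$ and an array for
each facet, decide whether these arrays are the marginals of a table. For
$T=V$ the resulting dichotomy is due to Atserias and Kolaitis~\cite{AK}.

\begin{cor}\label{cor:dichotomy}
If the conditions of Theorem~\ref{thm:main} hold, then the consistency
problem is solvable in polynomial time. Suppose that they fail and that
$r_v\ge3\cdot2^{\kappa-1}$ on $W$. Then the problem is NP-complete, and
for every vector $z$ of nonnegative integers there are levels on $T$ such
that each Markov basis has an element containing $\pm z$ among its
entries.
\end{cor}

\begin{proof}
For the three-way model, the last two assertions are the theorems of De
Loera and Onn in \cite{DO04} and \cite{DO06}. Lemma~\ref{lem:restrict} and
Proposition~\ref{prop:embed} transfer NP-hardness to $\Gamma$. The problem
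is in NP because the number of cells is polynomial in the input size. They
also show that every Markov basis for $\Gamma$ has a subset whose
restrictions form a Markov basis of the three-way model. This proves the
statement about~$z$.

For the first assertion, check that the arrays agree on intersections of
facets. By Proposition~\ref{prop:glue}(i) we may then assume that $T$ is
laminar. By Proposition~\ref{prop:phi} we need to find a nonnegative flow
with prescribed image under $\psi$. This is an integer program in the
terminal values with coefficients $0,\pm1$. A bounded number of equations
belongs to each site, and they involve only terminal sites below it. So
two equations with a common variable belong to comparable sites of a tree
of height $h$. Thus the program has bounded dual treedepth. Integer
programs with bounded coefficients and bounded dual treedepth are solvable
in polynomial time~\cite{KLO}.
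\end{proof}

We finish with problem \quest{G}. Here gluing plays no role, and two
levels are always enough.

\begin{thm}\label{thm:graver}
Fix any levels $r_v\ge2$ on $W$. The Graver bases stabilize if and only if
the sets $\cF_t$, $t\in T$, are totally ordered by inclusion.
\end{thm}

\begin{proof}
If they are, the tree of Section~\ref{sec:laminar} is a path. The terminal
values of balanced flows are then exactly the moves, and
Proposition~\ref{prop:sign} bounds the Graver basis.

Otherwise there are $s,t\in T$ and facets $F,F'$ with
$F\cap\{s,t\}=\{s\}$ and $F'\cap\{s,t\}=\{t\}$. Put
$U=V\setminus\{s,t\}$ and
\[
L=\{\tau\subseteq U\mid\tau\cup\{s,t\}\in\Gamma\}.
\]
This family is closed under subsets and may be empty. It contains none of
$F\setminus\{s\}$, $F'\setminus\{t\}$, and $U$. Label two levels of each
$v\in U$ by $0$ and $1$. Let $Z\subseteq\{0,1\}^U$ consist of the
indicator vectors $\one_\tau$, $\tau\in L$, together with $\one_U$.

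An integer array on $Z$ has zero marginals on all members of $L$ if and
only if it is orthogonal to the functions $\prod_{v\in\tau}x_v$,
$\tau\in L$. On $Z\setminus\{\one_U\}$ these functions form a
unitriangular matrix. Hence the solutions are the integer multiples of one
array $e$ with $e(\one_U)=1$. So each move supported on
$[r_s]\times[r_t]\times Z$ has the form $z\otimes e$ for an integer
matrix~$z$.

The point $\one_U$ is the only one in $Z$ that equals $1$ throughout
$F\setminus\{s\}$, and likewise for $F'\setminus\{t\}$. The marginals on
$F$ and $F'$ therefore force the row and column sums of $z$ to vanish.
Conversely, every such $z$ gives a move. Let $z$ have alternating entries
$\pm1$ on a cycle of length $2N$. Then every move supported within the
support of $z\otimes e$ is an integer multiple of it. So $z\otimes e$ lies
in the Graver basis, and its degree is at least~$N$.
\end{proof}

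\section{Conclusion}\label{sec:conclusion}

Problems \quest{M}, \quest{BM}, and \quest{G} are answered by
Theorems~\ref{thm:main} and~\ref{thm:graver}. The independent set theorem
and the theorem on decomposable models are special cases of one statement,
built from laminar sets and gluing. Every pair not covered by that
statement contains all fibers of the three-way model, once the fixed
numbers of levels are large enough.

Two questions remain. First, if the criterion fails, we prove divergence
only when the fixed numbers of levels exceed $\kappa$. This covers binary
vertices when $\kappa=1$, in particular for graphs. We do not know whether
binary vertices always suffice, or whether some complexes stabilize for
small numbers of levels only. Second, the bound in
Theorem~\ref{thm:laminar} is doubly exponential in the height $h$, and we
have not tried to optimize it. Example~\ref{ex:stable} would be a good
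place to look for an explicit Markov basis.

\end{document}
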